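# A short proof of Slodkowski's theorem on the core of a compact set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Slodkowski proved that the core of a compact subset of a complex manifold is a disjoint union of compact pseudoconcave Liouville sets. We give a short, self-contained proof, valid in every smoothness class. All parts of the theorem follow from one patching lemma, which rests on the fact that the maximum of finitely many numbers exceeds their mean unless they are all equal.

## 1. The theorem

Let $M$ be a complex manifold and fix $k\in\{0,1,\dots,\infty\}$. For a compact set $A\subset M$, let $P(A)$ be the set of real-valued $C^k$ plurisubharmonic (psh) functions, each defined on some open neighbourhood of $A$.

A function $u$ is *strictly psh at* $q$ if $u-\varepsilon|z|^2$ is psh near $q$ for some $\varepsilon>0$, where $z$ denotes local coordinates centred at $q$. For $k\ge2$ this means that the Levi form is positive definite at $q$. For $k=0,1$ it is strong plurisubharmonicity near $q$ in the sense of Richberg [Ri]. As in [Sl22], we use the following notions.

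- The *core* $c(A)$ is the set of points of $A$ at which no function in $P(A)$ is strictly psh.
- $A$ is a *Liouville set* if every function in $P(A)$ is constant on $A$.
- A closed set $X$ is *pseudoconcave* if there is no $C^\infty$ strictly psh function, defined near a point $q\in X$, whose restriction to $X$ has a strict local maximum at $q$.

**Theorem** (Slodkowski [Sl22, Theorem 2.1]). *Let $K\subset M$ be compact, let $p\in K$, and put*
$$Y=\{x\in K:\ u(x)=u(p)\text{ for all }u\in P(K)\}.$$

*(a) If $Y=\{p\}$, then $p\notin c(K)$.*

*(b) If $Y\ne\{p\}$, then $Y$ is a compact Liouville set, $Y$ is pseudoconcave, and $c(Y)=Y$.*

## 2. Earlier proofs and what is new

The theorem answers two questions of Shcherbina [Sh]. To my knowledge, the only proof in the literature is the original one, which has three stages.

1. From finitely many $\phi_i\in P(K)$ vanishing on $Y$, it builds $\phi=\sum\phi_i$ and a barrier $\mu=\phi+\epsilon\sum\phi_i^2$. Uniform bounds and a composition lemma from [Sl19] show that $\mu$ is psh for small $\epsilon$.
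2. Given $v\in P(Y)$, it patches $\phi$ plus a small multiple of $v$ to $\mu$. This uses a regularized maximum and a chain of auxiliary neighbourhoods and constants. It gives (a) and the Liouville property.
3. It obtains pseudoconcavity from a lemma of Harz, Shcherbina and Tomassini [HST, Lemma 4.1], and $c(Y)=Y$ from a perturbation by a cutoff function.

The analogous decomposition of the core of a manifold is due to Poletsky and Shcherbina [PS] and to Slodkowski [Sl19]. Both proofs use maximal psh functions. In [PS], a maximum of finitely many separating functions serves as a barrier for the one-sided sets $\{x: u(x)\le u(p)\text{ for all }u\}$. A second argument, with an infinite series of psh functions, then passes to the common level sets. Such a series is not directly available in $P(K)$, where the domains may shrink.

The contribution of this note is a simpler proof. From [Sl22] I keep the plan of extending $v$ up to an added element of $P(K)$, using finitely many separating functions and a regularized maximum. Two things are new.

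- **No barrier has to be constructed.** We add $v$ to the *mean* of the separating functions and the zero function. Where they do not all vanish, one of them already exceeds the mean, whatever their signs. So these functions can be used in the maximum as they are. For one separating function $u$, the formula before smoothing is $\max(0,\ u,\ u/2+v)$. This removes the construction in stage 1.
- **One patching proves all four assertions.** We patch along the boundary of an open set $V$ that is *not assumed to contain* $Y$, and obtain $Y\subset V$ as a conclusion. For a small ball, this gives pseudoconcavity and then $c(Y)=Y$, so neither result in stage 3 is needed. The patching requires a single inequality on $K\cap\partial V$, in place of the auxiliary neighbourhoods of stage 2.

The proof uses only that plurisubharmonicity is a local property preserved by sums, positive multiples, finite maxima and averages.

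## 3. The proof

### The regularized maximum

We recall this standard device (see [De, Chapter I, Lemma 5.18]). Fix an even $C^\infty$ function $\theta\ge0$ on $\mathbb R$ with support in $[-\frac12,\frac12]$ and integral $1$. For any $m\geq 0$, put
$$\operatorname{Max}(t_0,\dots,t_m)=\int_{\mathbb R^{m+1}}\max_j\,(t_j+s_j)\ \theta(s_0)\cdots\theta(s_m)\,ds .$$

**(M1)** If $g_0,\dots,g_m$ are $C^k$ and psh, so is $\operatorname{Max}(g_0,\dots,g_m)$.

**(M2)** An entry that is at least $1$ below another entry can be deleted without changing the value. For a single entry, $\operatorname{Max}(t)=t$.

**(M3)** $\operatorname{Max}\le\max+\frac12$.

For (M1), note that $\operatorname{Max}$ is $C^\infty$, being a convolution with a test function, and that $\operatorname{Max}(g_0,\dots,g_m)$ is an average of the psh functions $\max_j(g_j+s_j)$. Properties (M2) and (M3) hold because $|s_j|\le\frac12$ in the integral and $\theta$ is even with integral $1$.

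### The patching lemma

Let $K$, $p$ and $Y$ be as in the theorem. The set $Y$ is closed in $K$, hence compact.

**Lemma.** *Let $V\subset M$ be open and relatively compact, let $v\in P(\overline V)$, and let $q\in Y\cap V$. Suppose that $v<v(q)$ on the (possibly empty) set $Y\cap\partial V$. Then $Y\subset V$, and there are $f,w\in P(K)$ such that $w=f+v$ near $Y$.*

*Proof.* Replacing $v$ by $av+b$ with $a>0$ does not affect the statement. So assume that $v(q)=2$ and that $v<-1$ on $Y\cap\partial V$.

The compact set $E=\{x\in K\cap\partial V: v(x)\ge-1\}$ is disjoint from $Y$. By the definition of $Y$ and compactness, there are $u_1,\dots,u_n\in P(K)$, with $n\ge0$, that vanish on $Y$ and have no common zero in $E$. Put
$$u_0=0,\qquad f=\frac{u_0+u_1+\dots+u_n}{n+1}\in P(K).$$
Then $\max_j u_j-f\ge0$ on $K$. The inequality is strict on $E$, where the numbers $u_0,\dots,u_n$ are not all equal. After multiplying all the $u_j$, and hence $f$, by one large positive constant, we have
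$$\max_j u_j-f>v+1\qquad\text{on }K\cap\partial V. \tag{1}$$
Indeed, the scaling achieves this on the compact set $E$, and on the rest of $K\cap\partial V$ the right side is negative.

On the common domain of the $u_j$, define
$$
w=\begin{cases}\operatorname{Max}(u_0,\dots,u_n,\ f+v)&\text{in }V,\\[2pt] \operatorname{Max}(u_0,\dots,u_n)&\text{outside }V.\end{cases}
$$
By (1), continuity and (M2), the second formula holds on a whole neighbourhood of each point of $K\cap\partial V$. So by (M1), $w$ is $C^k$ and psh near every point of $K$. That is, $w\in P(K)$.

In particular, $w$ is constant on $Y$. Since $f$ and all the $u_j$ vanish on $Y$, (M2) shows that the constant is $w(q)=2$. By (M3), at each point of $Y$ some entry in the definition of $w$ is at least $\frac32$, and this entry can only be $f+v$. Hence $Y\subset V$, and near $Y$ the entry $f+v$ exceeds all the others by more than $1$. By (M2), $w=f+v$ near $Y$. ∎

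### Proof of the theorem

**(a)** Apply the lemma with $q=p$, with $V$ a small coordinate ball centred at $p$, and with $v=|z|^2$. Here $Y\cap\partial V$ is empty. We obtain $w\in P(K)$ equal to $f+|z|^2$ near $p$, and therefore strictly psh at $p$.

**(b)** *The Liouville property.* Given $v\in P(Y)$, choose a relatively compact open set $V\supset Y$ whose closure lies in the domain of $v$. Again $Y\cap\partial V$ is empty. By the lemma, $v=w-f$ on $Y$ with $w,f\in P(K)$. So $v$ is constant on $Y$.

*Pseudoconcavity.* We prove the following stronger statement.

> $(*)$ If $v$ is $C^k$ and psh near $q\in Y$, then $v|_Y$ does not have a strict local maximum at $q$.

Otherwise the lemma would apply to every sufficiently small coordinate ball centred at $q$. All these balls would contain $Y$, so $Y$ would be a single point.

*The equality $c(Y)=Y$.* Suppose that $u\in P(Y)$ is strictly psh at $q\in Y$. Then $u-\varepsilon|z|^2$ is psh near $q$ for some $\varepsilon>0$, in coordinates centred at $q$. Since $u$ is constant on $Y$, this function contradicts $(*)$. ∎

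## 4. Consequences

For completeness, we deduce the answers to Shcherbina's two questions, and his existence theorem.

**Corollary 1** ([Sl22]). *The core $c(K)$ is pseudoconcave. It is a disjoint union of compact pseudoconcave Liouville sets.*

*Proof.* As $p$ varies, the sets $Y$ partition $K$. By (a), the one-point classes lie outside $c(K)$. Every other class satisfies $Y=c(Y)\subset c(K)$, because $P(K)\subset P(Y)$. This gives the decomposition.

The core is closed, since strict plurisubharmonicity is an open condition. A strict local maximum on $c(K)$ at $q$ would also be one on the class of $q$, so $(*)$ gives pseudoconcavity. ∎

**Corollary 2** ([Sh]). *There is a $C^\infty$ strictly psh function near $K$ if and only if $K$ contains no nonempty compact pseudoconcave set.*

*Proof.* Take $k=\infty$. If $K$ contains no such set, then $c(K)=\emptyset$ by Corollary 1. By compactness, a finite sum of functions in $P(K)$ is then strictly psh near $K$.

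Conversely, let $u$ be $C^\infty$ and strictly psh near $K$, and let $X\subset K$ be nonempty and compact. Take coordinates centred at a maximum point $q$ of $u|_X$. For small $\varepsilon>0$, the function $u-\varepsilon|z|^2$ is strictly psh near $q$ and has a strict local maximum on $X$ at $q$. So $X$ is not pseudoconcave. ∎

**Remark.** The argument also applies to the core of a manifold. Replace $K$ by $M$, and $P(K)$ by the bounded $C^k$ psh functions on $M$. The proof of the lemma is unchanged, since $\partial V$ is compact and $w$ is bounded. Hence (a) holds, and $(*)$ holds for every class with more than one point. The last step of (b), applied to bounded $C^k$ psh functions on $M$, shows that these classes lie in the core. So the core defined by these functions is a disjoint union of closed pseudoconcave sets on which they are all constant. This gives a decomposition as in [PS] and [Sl19] without using maximal psh functions.
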